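\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The exterior problem for handlebody-knots]{Deciding whether a handlebody-knot is determined by its exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm which decides whether a genus two handlebody-knot, or a link, is determined by its exterior. It decides whether the exterior is shared by finitely or infinitely many handlebody-knots or links, and lists them in the finite case. The same holds in any genus when the exterior is irreducible and boundary-irreducible and has no large $I$-bundle. We also show that, for an arbitrary handlebody-link, it is decidable whether every homeomorphism from its exterior to the exterior of a handlebody-link extends to the $3$-sphere.
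\end{abstract}

\maketitle

\section{Introduction}

A \textit{handlebody-link} is a finite union of disjoint handlebodies of positive genus in $S^3$, considered up to ambient isotopy. It is a \textit{handlebody-knot} if it is connected. We identify a link with its regular neighborhood, and write $E(H)$ for the closure of $S^3-H$. Throughout, $3$-manifolds are compact, oriented and given by triangulations, and homeomorphisms preserve orientations.

\begin{definition}
A handlebody-link $H$ is
\begin{itemize}
\item[(1)] \textit{determined by its exterior} if every handlebody-link whose exterior is homeomorphic to $E(H)$ is isotopic to $H$, and
\item[(2)] \textit{strongly determined by its exterior} if every homeomorphism from $E(H)$ onto the exterior of a handlebody-link extends to $S^3$.
\end{itemize}
\end{definition}

Gordon and Luecke~\cite{GL} proved that a nontrivial knot is strongly determined by its exterior. On the other hand, infinitely many links may share an exterior~\cite{Wh}. Gordon~\cite{Go} bounded their number when twisting along disks and annuli is excluded, and Mangum and Stanford~\cite{MS} studied Brunnian links. Handlebody-knots which are not determined by their exteriors were found by Suzuki~\cite{Su} in genus greater than two, and by Motto~\cite{Mo} and Lee and Lee~\cite{LL} in genus two. Ishii, Kishimoto and Ozawa~\cite{IKO} showed that the exterior is a complete invariant within a class of genus two handlebody-knots with a knotted handle. Koda, Ozawa and Wang~\cite{KOW} solved the exterior problem for those arising from non-integral toroidal surgeries. These results do not tell whether an arbitrary given link or handlebody-knot is determined by its exterior.

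The closest algorithmic results are the following. Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW} decide whether a $3$-manifold embeds in $S^3$. By Fox's theorem~\cite{Fo}, this decides whether it is the exterior of at least one handlebody-link. Baroni~\cite{Ba} decides whether two given genus two handlebody-knots are isotopic. For the exterior problem one has to compare \textit{all} ways of filling $E(H)$ with handlebodies to obtain $S^3$. There may be infinitely many of them even when $H$ is determined by its exterior.

\begin{definition}
An irreducible and boundary-irreducible $3$-manifold \textit{has a large $I$-bundle} if it is an $I$-bundle over a closed surface, or if its JSJ decomposition along annuli and tori contains an $I$-bundle over a once-punctured torus or over a surface of Euler characteristic at most $-2$.
\end{definition}

For instance, a manifold without essential annuli has no large $I$-bundle.

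In Section~\ref{sec:meridians}, we show that every filling of a given manifold which yields $S^3$ has a meridian in a computable finite list, up to a computable group of homeomorphisms. For boundary-irreducible manifolds this rests on the length estimate of~\cite{MSTW}; for simple manifolds, see also Lackenby~\cite{Lac}. In Section~\ref{sec:counting}, we count these fillings up to an abelian group of twists. In Section~\ref{sec:exteriors}, we show that it is decidable whether $H$ is determined by its exterior when $H$ is any genus two handlebody-knot, any link, or any handlebody-link whose exterior is irreducible and boundary-irreducible and has no large $I$-bundle (Theorem~\ref{thm:main}). We also show that being strongly determined is decidable for all handlebody-links (Theorem~\ref{thm:strong}). We do not settle the first problem in higher genus when the exterior is boundary-reducible or has a large $I$-bundle, and we give no bound on the running time.

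\section{A finite list of meridians for an exterior}
\label{sec:meridians}

Let $N$ be a connected $3$-manifold whose boundary $\Sigma$ contains no sphere. By a \textit{curve} we mean an essential simple closed curve, up to isotopy. A \textit{filling} of $\Sigma$ is a disjoint union $V$ of handlebodies with $\partial V=\Sigma$, and a \textit{meridian} of $V$ is a curve which bounds a disk in $V$. We identify fillings with the same meridians. We have $V=V'$ if and only if a system of meridians cutting $V$ into balls is null-homotopic in $V'$, so equality is decidable. The mapping class group $\Mod(\Sigma)$ acts on fillings through its action on meridians.

Let $\F(N)$ be the set of fillings $V$ with $N\cup V\cong S^3$. Membership in $\F(N)$ is decidable by the Rubinstein--Thompson algorithm~\cite{Th}. Let $\Ext(N)\leq\Mod(\Sigma)$ be the group of mapping classes which extend over $N$. The handlebody-links with exterior $N$ correspond bijectively to the $\Ext(N)$-orbits in $\F(N)$.

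A \textit{multitwist group} is a subgroup of $\Mod(\Sigma)$ generated by finitely many products of powers of Dehn twists about the members of one fixed family of disjoint curves. It is free abelian, and may be trivial. The twist of $N$ along an annulus restricts to opposite Dehn twists about its two boundary curves.

The finiteness in the next lemma is due to Johannson~\cite[Corollary~27.6]{Jo}. An effective treatment is given in~\cite[Section~2]{Ba}.

\begin{lemma} \label{lem:Ext}
Suppose that $N\subset S^3$ is irreducible and boundary-irreducible and that $\Sigma\neq\emptyset$. One can compute finitely many twists along annuli, generating a subgroup $T(N)$ of $\Ext(N)$, and elements $f_1,\ldots,f_m$ such that $\Ext(N)=\bigcup_i T(N)f_i$. If $N$ has no large $I$-bundle, then $T(N)$ is a multitwist group.
\end{lemma}

\begin{proof}
This is clear if $N$ is the product of a closed surface and an interval. Otherwise compute the JSJ decomposition of $N$ into $I$-bundles, Seifert pieces and simple pieces~\cite[Chapter~6]{Ma}. Since $N\subset S^3$, each Seifert piece has a planar base, and a unique fibration in which its cutting annuli are vertical. A homeomorphism of $N$ can be isotoped to preserve the decomposition and the fibrations. Its \textit{type} consists of the following data:
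\begin{itemize}
\item the permutations of the pieces, the cutting surfaces, the oriented boundary curves of the cutting annuli, and the components of $\Sigma$;
\item the effect on the orientations of the Seifert fibers;
\item the isotopy classes of the restrictions to the simple pieces.
\end{itemize}
There are finitely many possible types. They can be listed, since the last item is represented by hyperbolic isometries, which are computable (see \cite[Chapter~6]{Ma} and \cite{Ku}).

A cutting torus lies on a simple piece or between two different fibrations. Hence the type determines the map of each cutting surface up to isotopy. Whether these maps extend over the fibered pieces is read off from the classification of $I$-bundles and Seifert fibered spaces. Thus we can decide which types occur, and find a homeomorphism of each of them.

A homeomorphism with the type of the identity is a product of twists along cutting surfaces and homeomorphisms supported in the fibered pieces. One supported in a Seifert piece restricts on $\Sigma$ to a product of Dehn twists about fibers with exponent sum zero. It therefore agrees on $\Sigma$ with a product of twists along vertical annuli. One supported in an $I$-bundle comes from the mapping class group of the base, relative to its boundary. In this group, finitely many explicit Dehn twists generate a subgroup of index at most two, and a crosscap slide represents the other coset (cf.~\cite{St}). This proves the first assertion.

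If there is no large $I$-bundle, then each base has at most one non-peripheral curve with a nontrivial Dehn twist, namely the two-sided non-separating curve in a once-punctured Klein bottle. Hence all the twisting curves on $\Sigma$ are disjoint.
\end{proof}

Planar surfaces are connected and properly embedded. A planar surface in $N$ is \textit{almost meridional} for a filling $V$ if at most one of its boundary components is not a meridian of $V$. We call a planar surface with at least two boundary components \textit{good} if either
\begin{itemize}
\item[(1)] it is incompressible and boundary-incompressible, or
\item[(2)] it is separating, it has compressing disks on both sides, and every compressing or boundary-compressing disk on one side meets every such disk on the other side.
\end{itemize}
Surfaces as in (2) are called strongly irreducible and boundary strongly irreducible in \cite{Li,MSTW}.

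\begin{lemma}[{\cite[Theorem~3]{Li}}] \label{lem:Li}
If $N$ is boundary-irreducible, $\Sigma\neq\emptyset$ and $V\in\F(N)$, then $N$ contains a planar surface which is almost meridional for $V$ and is either good or non-separating.
\end{lemma}

\begin{lemma}[{\cite[Sections~8--11]{MSTW}}] \label{lem:MSTW}
Let $N$ be as in Lemma~\ref{lem:Ext}. One can compute a triangulation of $N$ and a number $\kappa$ with the following property. Let $P\subset N$ be a good planar surface with $n$ boundary components which is almost meridional for some member of $\F(N)$. Then there is a homeomorphism $h$ of $N$ such that $h(\partial P)$ meets the edges of the triangulation in at most $\kappa n$ points.
\end{lemma}

Lemma~\ref{lem:MSTW} is the average length estimate by which the short meridian theorem of~\cite{MSTW} is proved; it is summarized in Section~2 of that paper. The statement of their theorem records only that some re-embedding of $N$ has a short meridian, so we recall why the proof gives the form above.

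The surface $P$ is made normal or almost normal in a $0$-efficient triangulation, and is written as a sum of fundamental surfaces of computably bounded size. At most $n-2$ summands have negative Euler characteristic. After a homeomorphism of $N$, there is a multicurve $\alpha$ of bounded length, coming from a maximal family of essential annuli, such that $|\alpha\cap\partial P|$ is at most a computable multiple of $n$ \cite[Proposition~8.2]{MSTW}. This bounds the number of annulus and M\"obius band summands which meet $\alpha$. Boundary-parallel summands missing $\alpha$ do not occur. The coefficients of the remaining annuli are reduced to at most $|\alpha\cap\partial P|$ by twists along them. Thus $P$ is changed only by isotopies and by homeomorphisms of $N$, and the re-embedding is the composition with these homeomorphisms.

Let $S(N)$ be the finite set of curves which meet the edges in at most $2\kappa$ points. We shall need it for embeddings whose complements are not handlebodies.

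\begin{lemma} \label{lem:any embedding}
Let $N_0\subset S^3$ be a nonempty disjoint union of irreducible, boundary-irreducible manifolds, each having nonempty boundary without spheres. Suppose that the closure $W$ of $S^3-N_0$ is irreducible. Then, for some component $N'$ of $N_0$, some curve in $\Ext(N')S(N')$ bounds a disk in $W$.
\end{lemma}

\begin{proof}
It suffices to find a good planar surface $P$ in a component $N'$ whose boundary components, with at most one exception, bound disks in $W$. Indeed, we may take these disks to be disjoint. By Fox's theorem~\cite{Fo}, the union of $N'$ and a neighborhood of the disks can be re-embedded with a union of handlebodies as its complement. Hence $P$ is almost meridional for a member of $\F(N')$. At least half of the components of $\partial P$ bound disks in $W$, so by Lemma~\ref{lem:MSTW} one of these lies in $\Ext(N')S(N')$.

Call a planar surface in $N_0$ \textit{marked} if exactly one of its boundary components is not null-homotopic in $W$. We claim that a marked surface $P$ with the fewest boundary components is good. By Dehn's lemma, it is then a required surface.

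Since $N_0$ is boundary-irreducible, $P$ is not a disk. A compression of $P$ would give a marked surface with fewer boundary components. So would a boundary-compression along an arc joining different boundary components, since at least one of the two is null-homotopic. Consider a boundary-compression along an essential arc joining a component $b$ to itself. It gives planar surfaces $P'$ and $P''$, each with fewer boundary components than $P$, whose new boundary components satisfy $b=b'b''$ in $\pi_1$ of the relevant component of $W$. If $b\neq1$, then one of $P'$, $P''$ is marked. If $b=b'=b''=1$, then the one containing the nontrivial component of $\partial P$ is marked. If $b=1$ and $b',b''\neq1$, then the other one is marked. This proves the claim.

Suppose that $W$ is a union of handlebodies. Then $N_0$ is connected, and Lemma~\ref{lem:Li} gives an almost meridional planar surface which is good or non-separating. A non-separating one is marked, since otherwise it would extend to a non-separating sphere in $S^3$.

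Suppose that $W$ is not a union of handlebodies. Compressing $\partial W$ in $W$ as far as possible and discarding balls, we obtain a nonempty boundary-irreducible manifold $W_0\subset W$ with no sphere in its boundary. The manifold $W$ is a regular neighborhood of the union of $W_0$ and a graph. The surface $\partial W_0$ has a compressing disk $D$ in $S^3$, which must lie outside $W_0$, and $\partial D$ is not null-homotopic in $W$. If $D$ is transverse to the graph, then $D\cap N_0$ is a marked surface.
\end{proof}

Let $C$ be a connected compression body, possibly a handlebody, with no sphere in $\partial_-C$. Let $K(C)\leq\Mod(\partial_+C)$ be the group of classes which extend to homeomorphisms of $C$ fixing $\partial_-C$ pointwise. The following facts are standard (cf.~\cite{MM}).

\begin{lemma} \label{lem:compression body}
One can compute finitely many generators of $K(C)$. The curves on $\partial_+C$ which bound disks in $C$ form finitely many $K(C)$-orbits, and so do those which cobound an annulus with a given curve $\delta\subset\partial_-C$. One can compute representatives of these orbits.
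\end{lemma}

\begin{proof}
An essential disk, or a pair of disjoint ones, is determined up to $K(C)$ by the pieces into which it cuts $C$ and by their adjacencies. The possibilities are finite in number and can be listed.

Let $A$ be a spanning annulus with $\delta\subset\partial A$. By surgery along arcs which are outermost in $A$, we find disks disjoint from $A$ which cut $C$ into $\partial_-C\times I$. In this product $A$ is isotopic to $\delta\times I$. Hence $(C,A)$ is obtained from $(\partial_-C\times I,\delta\times I)$ by attaching a known number of $1$-handles away from $\delta\times\{1\}$. Again the possibilities can be listed.

We find generators by induction, the group being trivial for a product or a ball. The stabilizer of an essential disk $D$ is generated by the twist along $D$, lifts of generators for the pieces of $C$ cut along $D$, slides of the two copies of $D$ along generators of the surface braid group, and at most one homeomorphism exchanging the sides of $D$. The graph of essential disks, with edges given by disjointness, is connected by outermost arc surgery. Hence $K(C)$ is generated by the stabilizers of representatives of the vertices, together with one element for each orbit of oriented edges.
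\end{proof}

\begin{theorem} \label{thm:meridians}
Let $N$ be a connected $3$-manifold whose boundary $\Sigma$ is nonempty and contains no sphere. One can compute a finite set $S$ of curves on $\Sigma$ and finitely many generators of a group $G\leq\Ext(N)$ preserving each component of $\Sigma$, such that every $V\in\F(N)$ has a meridian in $GS$.
\end{theorem}

\begin{proof}
We decide by~\cite{MSTW} whether $N$ embeds in $S^3$. If not, take $S=\emptyset$. Otherwise compute a prime summand $N_1$ of $N$ with nonempty boundary. A member of $\F(N)$ restricts to a member of $\F(N_1)$, and $\Ext(N_1)\leq\Ext(N)$. Hence we may assume that $N$ is irreducible.

By compressing $\Sigma$ repeatedly, we compute a decomposition $N=C\cup N_0$. Here $C$ is a disjoint union of compression bodies with $\partial_+C=\Sigma$ and $\partial_-C=\partial N_0$, and $N_0$ is irreducible and boundary-irreducible with no sphere in its boundary. Write $K(C)$ for the product of the groups of the components of $C$. If $N_0=\emptyset$, then $N$ is a handlebody and $\F(N)$ is a single $K(C)$-orbit by Waldhausen's theorem~\cite{Wa}. We take $G=K(C)$ and one meridian of one member of $\F(N)$.

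Suppose that $N_0\neq\emptyset$. For a component $N'$ of $N_0$, let $\Ext_0(N')$ be the subgroup of $\Ext(N')$ preserving each boundary component. By Lemma~\ref{lem:Ext} and Schreier's method, we compute generators of $\Ext_0(N')$ and a finite set $S_0(N')$ with
\[
\Ext(N')S(N')=\Ext_0(N')S_0(N').
\]
Each generator extends to a homeomorphism of $N$ preserving $C$, since we may isotope it to fix the feet of the $1$-handles of $C$. Let $G$ be generated by these extensions and by $K(C)$. Let $S$ consist of the representatives given by Lemma~\ref{lem:compression body}, where $\delta$ ranges over all the sets $S_0(N')$.

Let $V\in\F(N)$. The closure of $S^3-N_0$ is $W=C\cup V$, and $\Sigma$ is a Heegaard surface for each of its components. If $W$ is reducible, then by Haken's lemma (see \cite[Lemma~1.1]{CG}) some meridian of $V$ bounds a disk in $C$. This meridian lies in $GS$.

If $W$ is irreducible, then by Lemma~\ref{lem:any embedding} some curve $\delta\in\Ext_0(N')S_0(N')$ bounds a disk in $W$. A compressing disk for the boundary of an irreducible manifold can be isotoped to meet a Heegaard surface in a single circle (\cite[Lemma~1.1]{CG}, \cite{Sc}). Hence $\delta$ cobounds an annulus in $C$ with a meridian of $V$. An element of $G$ carries $\delta$ into $S_0(N')$, and an element of $K(C)$ then carries the meridian into $S$.
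\end{proof}

\section{Fillings and their twists}
\label{sec:counting}

In this section, we count the members of $\F(N)$ up to a multitwist group.

\begin{theorem} \label{thm:counting}
Let $N$ be a connected $3$-manifold whose boundary $\Sigma$ contains no sphere, and let $T\leq\Ext(N)$ be a multitwist group. There is an algorithm which, given $N$ and generators of $T$, decides whether $\F(N)$ consists of finitely many $T$-orbits, and in that case lists one filling from each orbit.
\end{theorem}

We shall show that each of the two answers has a finite certificate. We use two known results.

\begin{lemma}[{\cite{Lau}}] \label{lem:Laurent}
The intersection of a finitely generated subgroup $\Gamma$ of $(\C^*)^m$ with a closed subvariety is a finite union of cosets of subgroups of $\Gamma$.
\end{lemma}

A \textit{parametric word} over a group is an expression obtained from its elements by repeatedly taking products and raising to exponents in $\Z[z_1,\ldots,z_k]$.

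\begin{lemma}[{\cite{Ly}}] \label{lem:Lyndon}
It is decidable whether a parametric word over a free group represents the identity for all $z\in\Z^k$.
\end{lemma}

Fix a basis $t_1,\ldots,t_r$ of $T$, and put $t^x=t_1^{x_1}\cdots t_r^{x_r}$ for $x\in\Z^r$. In each component $\Sigma_i$ of $\Sigma$, choose a base point away from the twisting annuli. The image under $t^x$ of a fixed element of $\pi_1(\Sigma_i)$ has the form
\begin{equation} \label{eq:word}
w_0\,a_1^{\ell_1(x)}\,w_1\cdots a_m^{\ell_m(x)}\,w_m,
\end{equation}
where the elements $w_j$, $a_j$ and the integral linear forms $\ell_j$ are computable.

We next encode fillings by integral vectors on which $T$ acts unipotently. The use of nilpotent quotients and of logarithms of Dehn twists is well known in the study of mapping class groups (cf.~\cite{KK}). For $c\geq1$, put
\[
A_c=\bigoplus_i\Q[\pi_1(\Sigma_i)]/I^{c+1},
\]
where $I$ denotes the augmentation ideal. The integral group rings map onto a lattice $L_c$ in $A_c$. For a filling $V=\bigcup_iV_i$, let $J_c(V)$ be the kernel of the surjection $A_c\to\bigoplus_i\Q[\pi_1(V_i)]/I^{c+1}$. Its dimension $d$ does not depend on $V$. Let $v_c(V)\in\bigwedge^dL_c$ be a generator of $\bigwedge^d(J_c(V)\cap L_c)$, which is defined up to sign. Let $E_c$ be the rational span of these vectors for all fillings $V$ of $\Sigma$.

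An inner automorphism preserves the ideal $J_c(V)$ and is unipotent on $A_c$, so it fixes $v_c(V)$. Hence $\Mod(\Sigma)$ acts on $E_c$, and $g\,v_c(V)=\pm v_c(gV)$. We record four properties.

\begin{itemize}
\item[(a)] \textit{If $v_c(V)=\pm v_c(V')$ for all large $c$, then $V=V'$.}

Indeed, the powers of the augmentation ideal of a free group intersect trivially, by Magnus' theorem. Thus a loop $w$ is null-homotopic in $V$ if and only if $w-1\in J_c(V)$ for all large $c$.

\item[(b)] \textit{The group $T$ acts unipotently on $A_c$ and $E_c$. If $g$ acts trivially on $H_1(\Sigma;\Z/3)$, then the Zariski closure of $\langle g\rangle$ in $GL(E_c\otimes\C)$ is connected.}

Indeed, the graded pieces of $A_c$ are quotients of tensor powers of the groups $H_1(\Sigma_i;\Q)$. Hence the eigenvalues on $A_c$ and $E_c$ are products of eigenvalues on $H_1(\Sigma;\Q)$. For $T$ these are $1$. For $g$ they are algebraic units congruent to $1$ modulo $3$, so they generate a torsion-free group. The Zariski closure of $\langle g\rangle$ is then the product of a torus and a unipotent group.

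\item[(c)] \textit{Put $t^x=\exp(\sum x_i\log t_i)$ for $x\in\C^r$. Let $U\subset\C^r$ be a subspace defined over $\Q$, and let $0\neq v\in E_c$. The stabilizer $U_v$ of $v$ is a subspace defined over $\Q$. The orbit $t^Uv$ is Zariski closed and does not contain $-v$, and the inverse of the orbit map $U/U_v\to t^Uv$ is given by polynomials with rational coefficients.}

Indeed, $U_v$ is defined by $\sum x_i(\log t_i)v=0$. Orbits of unipotent groups in affine varieties are closed~\cite{Ro}, and in characteristic zero the orbit map is an isomorphism of varieties over $\Q$.

\item[(d)] \textit{The set
\[
X_c(V,V')=\{x\in\C^r\mid t^xv_c(V)=\pm v_c(V')\}
\]
is empty or an affine subspace defined over $\Q$, and it is computable. If $X_c(V,V')\neq\emptyset$, then $X_{c+1}(V,V')\subset X_c(V,V')$.}

The first assertion follows from (c) and elimination. Let $x\in X_{c+1}(V,V')$ and $y\in X_c(V,V')$. The projection $A_{c+1}\to A_c$ commutes with $t^x$ and maps $J_{c+1}$ onto $J_c$. Hence both $t^x$ and $t^y$ carry $J_c(V)\otimes\C$ to $J_c(V')\otimes\C$. The unipotent map $t^{x-y}$ thus preserves the line through $v_c(V)$, and so fixes $v_c(V)$.
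\end{itemize}

In genus two, the next lemma can also be obtained from the work on free groups in~\cite{Ba}.

\begin{lemma} \label{lem:orbit}
It is decidable whether two fillings $V$ and $V'$ lie in the same $T$-orbit.
\end{lemma}

\begin{proof}
If $V'\in TV$, then every $X_c(V,V')$ contains an integral point. Conversely, suppose that every $X_c(V,V')$ contains one. By (d), these affine subspaces are nested, and hence eventually constant. They have a common integral point, and $V'\in TV$ by (a). We may therefore search simultaneously for $x\in\Z^r$ with $t^xV=V'$ and for $c$ with $X_c(V,V')\cap\Z^r=\emptyset$.
\end{proof}

We write $V\approx V'$ if $X_c(V,V')\neq\emptyset$ for all $c$. This is an equivalence relation. If $V\not\approx V'$, then we can confirm this in finite time.

\begin{lemma} \label{lem:classes}
\begin{enumerate}
\item Each $\approx$-class consists of finitely many $T$-orbits.
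\item If $g$ acts trivially on $H_1(\Sigma;\Z/3)$ and $gV\not\approx V$, then the fillings $g^nV$ $(n\in\Z)$ lie in infinitely many $T$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $V$. By (d), there are a number $c_0$ and a subspace $U$ such that $X_c(V,V)=U$ for $c\geq c_0$. If $V'\approx V$, then $X_c(V,V')$ is a coset $x(V')\in\C^r/U$, which by (d) is independent of $c\geq c_0$. By (c), $x(V')$ is the value of a fixed rational polynomial map at one of the integral vectors $\pm v_{c_0}(V')$. Hence $x(V')$ lies in the image of $q^{-1}\Z^r$ for some $q$ independent of $V'$. If $x(V')-x(V'')$ lies in the image of $\Z^r$, then $V'\in TV''$ by (a). Thus there are at most $q^r$ orbits.

(2) Suppose that they lie in finitely many $T$-orbits. For each $c$, the vectors $g^nv_c(V)$ then lie in finitely many orbits of $\C^r$, which are disjoint and closed. By (b), the Zariski closure of the set of these vectors is irreducible. Hence they lie in a single orbit, and $gV\approx V$.
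\end{proof}

A \textit{flat} is a set of fillings of the form $\Lambda V$, where $\Lambda$ is a subgroup of $T$. It is specified by the \textit{base filling} $V$ and generators of $\Lambda$.

\begin{lemma} \label{lem:flats}
Let $V$ be a filling, and let $\Gamma$ be a finite set of curves. The members of $TV$ for which every curve in $\Gamma$ is a meridian form a finite union of flats.
\end{lemma}

\begin{proof}
A curve $\gamma$ is a meridian of $t^xV$ if and only if $t^{-x}\gamma$, which is a word of the form~\eqref{eq:word}, is trivial in the free group $\pi_1(V_i)$. Embed this group in $SL_2(\C)$ as a Schottky group. Then each $a_j$ is diagonalizable, say with eigenvalues $\xi_j^{\pm1}$. The triviality of the word is a system of Laurent polynomial equations in the numbers $\xi_j^{\ell_j(x)}$. By Lemma~\ref{lem:Laurent}, its solutions $x\in\Z^r$ form a finite union of cosets of subgroups. A finite intersection of such sets has the same form.
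\end{proof}

\begin{lemma} \label{lem:inclusion}
There is a procedure which, given $g\in\Mod(\Sigma)$, a flat $\Lambda V$ and a finite union of flats $Y=\bigcup_j\Lambda_jV_j$, halts if and only if $g\Lambda V\subset Y$.
\end{lemma}

\begin{proof}
We identify subgroups of $T$ with subgroups of $\Z^r$, and choose an isomorphism $\lambda\colon\Z^k\to\Lambda$. A \textit{certificate} consists of an integer $q\geq1$ and, for each $y_0\in\{0,\ldots,q-1\}^k$, an index $j$ and a polynomial $p$ in $k$ variables with coefficients in $\Lambda_j$ such that
\begin{equation} \label{eq:certificate}
t^{-p(z)}\,g\,t^{\lambda(y_0+qz)}\,V=V_j\qquad\text{for all }z\in\Z^k.
\end{equation}
A certificate implies the inclusion. By~\eqref{eq:word}, the mapping class in~\eqref{eq:certificate} carries a system of meridians of $V$ to computable parametric words. Hence \eqref{eq:certificate} is decidable by Lemma~\ref{lem:Lyndon}, and we can search for a certificate. It remains to show that one exists if $g\Lambda V\subset Y$.

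By (a), (c) and (d), the stabilizer of $V_j$ in $\Lambda_j$ equals that of $v_c(V_j)$ for large $c$, and it is a direct summand. Replace $\Lambda_j$ by a complementary summand, which does not change the flat. Then there is $c_0$ such that $v_c(V_j)$ has trivial stabilizer in $U_j=\Lambda_j\otimes\C$ for all $j$ and all $c\geq c_0$. Put
\[
D_j=\{y\in\Z^k\mid g\,t^{\lambda(y)}V\in\Lambda_jV_j\}.
\]
These sets cover $\Z^k$. For $y\in D_j$, let $m_j(y)\in\Lambda_j$ be defined by $g\,t^{\lambda(y)}V=t^{m_j(y)}V_j$.

Suppose that $D_j$ is Zariski dense in $\C^k$, and let $c\geq c_0$. The polynomial map $y\mapsto g\,t^{\lambda(y)}v_c(V)$ sends $D_j$ into the union of the two disjoint closed sets $\pm t^{U_j}v_c(V_j)$. Hence it sends $\C^k$ into one of them. By (c), there is a polynomial map $p_c\colon\C^k\to U_j$, defined over $\Q$, such that
\[
g\,t^{\lambda(y)}v_c(V)=\pm t^{p_c(y)}v_c(V_j)\qquad\text{for all }y\in\C^k.
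\]
Since $p_c=m_j$ on the dense set $D_j$, the map $p_c$ does not depend on $c$. It follows from (a) that
\[
D_j=\{y\in\Z^k\mid p_{c_0}(y)\in\Lambda_j\}.
\]

Choose $q$ to clear the denominators of $p_{c_0}$, in a basis of $\Lambda_j$, for every $j$ such that $D_j$ is dense. Then each dense $D_j$ is a union of cosets of $q\Z^k$. Every coset $y_0+q\Z^k$ is Zariski dense, so it is not covered by the sets $D_j$ which are not dense. Hence it is contained in a dense $D_j$. The polynomial $p(z)=p_{c_0}(y_0+qz)$ has coefficients in $\Lambda_j$ and satisfies~\eqref{eq:certificate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
We first construct a finite rooted tree. Each vertex $\nu$ carries a family $\Gamma_\nu$ of disjoint curves on $\Sigma$, and the root carries the empty family. Let $N_\nu$ be obtained from $N$ by attaching $2$-handles along $\Gamma_\nu$ and capping off the boundary spheres. Let $\F_\nu$ be the set of members of $\F(N)$ for which every curve in $\Gamma_\nu$ is a meridian. Cutting along meridian disks identifies $\F_\nu$ with $\F(N_\nu)$.

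If $N_\nu$ is closed, then $\nu$ is a leaf. In this case $\F_\nu$ has at most one element and is computable. Otherwise apply Theorem~\ref{thm:meridians} to $N_\nu$. Isotope the resulting curves off the $2$-handles, and the resulting generators so that they fix the disks in which the $2$-handles meet $\partial N_\nu$. We obtain a finite set $S_\nu$ of curves on $\Sigma$ and a finitely generated group $G_\nu\leq\Mod(\Sigma)$. This group fixes $\Gamma_\nu$ and preserves $\F_\nu$, and each member of $\F_\nu$ has a meridian in $G_\nu S_\nu$.

Replace $G_\nu$ by the kernel of its action on $H_1(\Sigma;\Z/3)$, and $S_\nu$ by the union of its images under coset representatives. This keeps the above properties, and generators are computable by Schreier's method. Give $\nu$ one child $\nu'$ with $\Gamma_{\nu'}=\Gamma_\nu\cup\{\gamma\}$ for each $\gamma\in S_\nu$. Then
\begin{equation} \label{eq:tree}
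\F_\nu=\bigcup_{\nu'}G_\nu\F_{\nu'}.
\end{equation}
The sum of $2\,\mathrm{genus}-1$ over the components of $\partial N_\nu$ decreases from a vertex to its children, so the tree is finite. We now run two searches in parallel.

The first search looks for finite unions of flats $Y_\nu$, one for each vertex, such that
\begin{itemize}
\item[(i)] the base fillings of the flats at the root lie in $\F(N)$,
\item[(ii)] $\F_\nu\subset Y_\nu$ if $N_\nu$ is closed, and
\item[(iii)] $Y_{\nu'}\subset Y_\nu$ for each child $\nu'$ of $\nu$, and $g^{\pm1}Y_\nu\subset Y_\nu$ for each generator $g$ of $G_\nu$.
\end{itemize}
By Lemma~\ref{lem:inclusion}, the search finds such a family if one exists. Suppose that it does. By~\eqref{eq:tree} and induction from the leaves, $\F_\nu\subset Y_\nu$ for every $\nu$. Hence the base fillings at the root represent all $T$-orbits in $\F(N)$, and we remove repetitions by Lemma~\ref{lem:orbit}. Conversely, if there are finitely many orbits, then by Lemma~\ref{lem:flats} we may take $Y_\nu=\F_\nu$. Thus the first search halts if and only if there are finitely many orbits.

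The second search looks for a vertex $\nu$, a filling $V\in\F_\nu$ and a generator $g$ of $G_\nu$ with $gV\not\approx V$. If they exist, then there are infinitely many orbits by Lemma~\ref{lem:classes}(2). If they do not exist, then $gV\approx V$ for all $\nu$, all $g\in G_\nu$ and all $V\in\F_\nu$. By~\eqref{eq:tree}, every member of $\F(N)$ is then $\approx$-equivalent to one of the finitely many fillings at the leaves, and there are finitely many orbits by Lemma~\ref{lem:classes}(1). Thus the second search halts if and only if there are infinitely many orbits.
\end{proof}

\section{Handlebody-knots with a given exterior}
\label{sec:exteriors}

In this section, we apply Theorem~\ref{thm:counting} to the exterior problem.

\begin{theorem} \label{thm:main}
Let $H$ be one of the following:
\begin{enumerate}
\item a genus two handlebody-knot;
\item a link;
\item a handlebody-link whose exterior is irreducible and boundary-irreducible and has no large $I$-bundle.
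\end{enumerate}
There is an algorithm which, given $H$, decides whether only finitely many handlebody-links have exteriors homeomorphic to $E(H)$, and in that case lists them without repetition. In particular, it is decidable whether $H$ is determined by its exterior.
\end{theorem}

\begin{theorem} \label{thm:strong}
It is decidable whether an arbitrary given handlebody-link is strongly determined by its exterior.
\end{theorem}

We first treat the genus two handlebody-knots which do not belong to class (3).

\begin{lemma} \label{lem:genus two}
Let $H$ be a genus two handlebody-knot. If $E(H)$ is boundary-reducible or has a large $I$-bundle, then $H$ is determined by its exterior.
\end{lemma}

\begin{proof}
Both conditions depend only on $E(H)$, so it suffices to reconstruct $H$ from $E(H)$.

Suppose that $E(H)$ is boundary-reducible. By Tsukui's theorem (\cite{Ts}; see also \cite[Section~1]{IKO}), some sphere meets $H$ in one essential disk. It splits $H$ into neighborhoods of two knots $K_1$ and $K_2$, and the unordered pair of these knots determines $H$. The exteriors of the nontrivial knots among them are the components of the complement of the characteristic compression body of $E(H)$, which is unique up to isotopy~\cite{Bo}. Hence $E(H)$ determines the pair by the Gordon--Luecke theorem.

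Suppose that $E(H)$ has a large $I$-bundle. Its base $F$ is not closed, since $\partial E(H)$ is connected and $S^3$ contains no closed non-orientable surface. Its horizontal boundary is an essential subsurface of $\partial H$, so $\chi(F)\geq-1$. Hence $F$ is a once-punctured torus, and the rest of $\partial H$ is an annulus. The closure $X$ of $E(H)-F\times I$ is therefore bounded by a torus. The curve $a=\partial F\times\{1/2\}$ on $\partial X$ bounds $F=F\times\{1/2\}$ in the complementary manifold $W=H\cup(F\times I)$.

If $X$ were a solid torus, then $a$ would be its preferred longitude, and the essential annulus $\partial F\times I$ would be boundary-parallel. Hence $W$ is a solid torus with meridian $a$. In particular, $(X,a)$ determines $W\subset S^3$ up to isotopy.

The surface $F$ is compressible in $W$. A compression gives a meridian disk $D$ of $W$, possibly together with a torus. We recover $F$ by adding a tube which is attached to $D$ on one side only, so a parallel copy $D'$ of $D$ misses $F$. Cutting $W$ along $D'$ gives a ball, which $F$ divides into two pieces bounded by tori. These pieces are obtained by cutting the handlebody $H$ along a disk, so they are solid tori. By the uniqueness of the genus one Heegaard splitting of $S^3$, the surface $F$ is a meridian disk with one trivial handle. Thus $F$ is unique up to isotopy in $W$, and so is $H$.
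\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=E(H)$. In case (3), Lemma~\ref{lem:Ext} gives a multitwist group $T$ and elements $f_1,\ldots,f_m$ with $\Ext(N)=\bigcup_iTf_i$. There are finitely many $\Ext(N)$-orbits in $\F(N)$ if and only if there are finitely many $T$-orbits. We decide this, and list the $T$-orbits, by Theorem~\ref{thm:counting}. Two fillings $V$ and $V'$ in the list give the same handlebody-link if and only if $V'\in Tf_iV$ for some $i$. This is decidable by Lemma~\ref{lem:orbit}.

In case (1), $N$ is irreducible, and we can decide whether it is boundary-reducible or has a large $I$-bundle. If so, Lemma~\ref{lem:genus two} applies. If not, we are in case (3).

In case (2), suppose first that $H$ is non-split. If $N$ is a solid torus or the product of a torus and an interval, then $H$ is the trivial knot or the Hopf link, respectively, and no other link has this exterior. Otherwise we are in case (3), since $\partial N$ consists of tori.

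A general link is determined by the multiset of its non-split parts, whose exteriors are the prime summands of $N$. By the uniqueness of prime decompositions, the links with exterior $N$ are obtained by replacing each part by a link with the same exterior. We apply the algorithm to each part, and remove repetitions by the algorithm for link equivalence~\cite[Chapter~6]{Ma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
A homeomorphism $E(H)\to E(H')$ pulls $H'$ back to a member of $\F(E(H))$, and every member arises in this way. The homeomorphism extends to $S^3$ if and only if this member is the filling $H$. Hence $H$ is strongly determined by its exterior if and only if $\F(E(H))$ has one element. We apply Theorem~\ref{thm:counting} with $T$ trivial.
\end{proof}

\begin{example}
We give two cases in which $\F(E(H))$ is infinite, with opposite answers to the exterior problem.

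Let $H$ be the union of a nontrivial knot $K$ and a meridian of $K$. Then $E(H)$ is the union of $E(K)$ and $P\times S^1$, where $P$ is a pair of pants and the fiber is the meridian of $K$. By the Gordon--Luecke theorem, a filling gives $S^3$ if and only if it turns $P\times S^1$ into a solid torus whose meridian is the fiber. This means that one slope is the fiber and the other meets the fiber once. Hence $\F(E(H))$ consists of two infinite flats, and all its members give the link $H$. Thus $H$ is determined, but not strongly determined, by its exterior.

Let $H$ be obtained by attaching $1$-handles to an unknotted solid torus, and suppose that $E(H)$ is boundary-irreducible and has no essential annulus. Then $\Ext(E(H))$ is finite. Let $g$ be the Dehn twist about a preferred longitude of the solid torus which misses the $1$-handles. As in Whitehead's construction, the fillings $g^nH$ all give $S^3$. They are distinct, since their meridians span distinct subgroups of $H_1(\partial H)$. Hence infinitely many handlebody-knots share the exterior $E(H)$.
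\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} F.~Baroni, \textit{Classification of genus-two surfaces in $S^3$}, arXiv:2309.05387.

\bibitem{Bo} F.~Bonahon, \textit{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \textit{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Fo} R.~H. Fox, \textit{On the imbedding of polyhedra in $3$-space}, Ann. of Math. (2) \textbf{49} (1948), 462--470.

\bibitem{Go} C.~McA. Gordon, \textit{Links and their complements}, Contemp. Math. \textbf{314} (2002), 71--82.

\bibitem{GL} C.~McA. Gordon and J.~Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{IKO} A.~Ishii, K.~Kishimoto and M.~Ozawa, \textit{Knotted handle decomposing spheres for handlebody-knots}, arXiv:1211.4458.

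\bibitem{Jo} K.~Johannson, \textit{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{KK} N.~Kawazumi and Y.~Kuno, \textit{The logarithms of Dehn twists}, Quantum Topol. \textbf{5} (2014), 347--423.

\bibitem{KOW} Y.~Koda, M.~Ozawa and Y.-S. Wang, \textit{On symmetry and exterior problems of knotted handlebodies}, arXiv:2506.06713.

\bibitem{Ku} G.~Kuperberg, \textit{Algorithmic homeomorphism of $3$-manifolds as a corollary of geometrization}, Pacific J. Math. \textbf{301} (2019), 189--241.

\bibitem{Lac} M.~Lackenby, \textit{Attaching handlebodies to $3$-manifolds}, Geom. Topol. \textbf{6} (2002), 889--904.

\bibitem{Lau} M.~Laurent, \textit{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{LL} J.~H. Lee and S.~Lee, \textit{Inequivalent handlebody-knots with homeomorphic complements}, Algebr. Geom. Topol. \textbf{12} (2012), 1059--1079.

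\bibitem{Li} T.~Li, \textit{Thin position and planar surfaces for graphs in the $3$-sphere}, Proc. Amer. Math. Soc. \textbf{138} (2010), 333--340.

\bibitem{Ly} R.~C. Lyndon, \textit{Groups with parametric exponents}, Trans. Amer. Math. Soc. \textbf{96} (1960), 518--533.

\bibitem{MS} B.~Mangum and T.~Stanford, \textit{Brunnian links are determined by their complements}, Algebr. Geom. Topol. \textbf{1} (2001), 143--152.

\bibitem{MSTW} J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer and U.~Wagner, \textit{Embeddability in the $3$-sphere is decidable}, J. ACM \textbf{65} (2018), Art.~5. Numbering as in arXiv:1402.0815.

\bibitem{Ma} S.~Matveev, \textit{Algorithmic topology and classification of $3$-manifolds}, 2nd ed., Springer, 2007.

\bibitem{MM} D.~McCullough and A.~Miller, \textit{Homeomorphisms of $3$-manifolds with compressible boundary}, Mem. Amer. Math. Soc. \textbf{61} (1986), no.~344.

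\bibitem{Mo} M.~Motto, \textit{Inequivalent genus two handlebodies in $S^3$ with homeomorphic complement}, Topology Appl. \textbf{36} (1990), 283--290.

\bibitem{Ro} M.~Rosenlicht, \textit{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\bibitem{Sc} M.~Scharlemann, \textit{A strong Haken theorem}, Algebr. Geom. Topol. \textbf{24} (2024), 717--753.

\bibitem{St} M.~Stukow, \textit{The twist subgroup of the mapping class group of a nonorientable surface}, Osaka J. Math. \textbf{46} (2009), 717--738.

\bibitem{Su} S.~Suzuki, \textit{On surfaces in $3$-sphere: prime decompositions}, Hokkaido Math. J. \textbf{4} (1975), 179--195.

\bibitem{Th} A.~Thompson, \textit{Thin position and the recognition problem for $S^3$}, Math. Res. Lett. \textbf{1} (1994), 613--630.

\bibitem{Ts} Y.~Tsukui, \textit{On a prime surface of genus $2$ and homeomorphic splitting of $3$-sphere}, Yokohama Math. J. \textbf{23} (1975), 63--75.

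\bibitem{Wa} F.~Waldhausen, \textit{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\bibitem{Wh} J.~H.~C. Whitehead, \textit{On doubled knots}, J. London Math. Soc. \textbf{12} (1937), 63--71.

\end{thebibliography}

\end{document}
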